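\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Do}{\mathcal{D}^1}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\kn}[2]{\langle #1,#2\rangle}
\newcommand{\cins}{\frac{1}{2\pi\mathrm{i}}\int_{C_S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Local cocycles via Krichever-Novikov duality]
{Local cocycles for multi-point algebras of Krichever-Novikov type:
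a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlichenmaier classified the local 2-cocycles of the function algebra, the
vector field algebra and the algebra of differential operators of degree
$\le 1$ of Krichever-Novikov type, for every genus and any number of marked
points. A short proof of the complete classification is given. By duality a
local cocycle is an operator whose values are global meromorphic forms. Such
an operator can be determined on one coordinate disc away from the marked
points. Apart from the definition of the grading, only the basic theory of
compact Riemann surfaces is used.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The Witt algebra consists of the meromorphic vector fields on the Riemann
sphere with no poles other than $0$ and $\infty$. Krichever and Novikov
\cite{KN1,KN2} replaced the sphere by a compact Riemann surface $M$ of any
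genus. Schlichenmaier \cite{S1,S2} went on to replace the two points by a
finite set $A$, split into in-points $I$ and out-points $O$. One obtains a
function algebra $\A$, a vector field algebra $\La$, and their semi-direct
sum $\Do$. The splitting gives each of them an almost-grading. In
representation theory one needs the central extensions which inherit this
almost-grading, and these are defined by the so-called local cocycles.

The main result of \cite{S3} says that, up to coboundaries, all local
cocycles come from integration over a cycle separating $I$ from $O$. In
particular
\[
\dim\Ho^2_{loc,*}(\A,\C)=1,\qquad \dim\Ho^2_{loc}(\La,\C)=1,\qquad
\dim\Ho^2_{loc}(\Do,\C)=3,
\]
where the star indicates that the cocycles of $\A$ are taken to be
multiplicative or $\La$-invariant. The Witt algebra case is classical, and
$\Do$ for the sphere with two points is treated in \cite{ADKP}. For two points
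in higher genus see \cite{KN1,KN2} and \cite[Section~5]{Sh}.

The proof in \cite{S3} (see also the monograph \cite{S4}) has three stages.
Four recursions on the degree classify the cocycles which are bounded on one
side. The answer is then compared with the one for the inverted grading. This
comparison, and the non-triviality of the classes, rest on asymptotic
estimates for the basis elements, written in terms of theta functions and
prime forms.

In this article we prove the full result without any of these stages. The
point is to use both bounds in the definition of locality at once. They say
that the linear form $\ga(a,\cdot)$ is the residue pairing with a
\emph{global meromorphic form} $\Phi a$, and not merely with a formal series.
Hence $\Phi a$ can be evaluated at unmarked points, and it is determined by
its restriction to any disc. For functions the classification is then almost
immediate. For the vector field cocycles and the mixing cocycles $\Phi$ is a
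derivation, and one argument covers both cases. The cycle of integration never
has to be identified, since it is built into the pairing. Non-triviality
follows from two identities for brackets.

Several ingredients are known. The spaces of forms appear as restricted duals
in \cite{S5}, and it is a standard device to regard a 2-cocycle as a
derivation into the dual module. The closest work in method is that of
Skryabin \cite{Sk}. For a large class of Lie algebras of derivations he
determines the first cohomology with values in tensor modules, and deduces the
universal central extension. The idea of showing first that a 1-cocycle is a
differential operator is found there, and our Proposition~\ref{P:der} is in
substance a special case of his results. We give a direct proof of it. The
calculation on the disc is of the kind familiar from the cohomology of vector
fields on the line \cite{Fu}; for Riemann surfaces compare \cite{W1,W2}. The
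identity \eqref{E:tp} is the well-known compatibility rule of transposed
Poisson algebras \cite{BBGW}. Our contribution is the reduction of the
classification of local cocycles to such a calculation, and the short proof
which results. None of the cohomological results just mentioned is used. The
cocycles bounded on one side only, which are an intermediate step in
\cite{S3}, are not needed and are not classified here.

Section~\ref{S:kn} fixes the set-up, and Section~\ref{S:cocycles} introduces
the geometric cocycles and shows that they are local and non-trivial. The
theorems are stated in Section~\ref{S:results} and proved in
Section~\ref{S:proofs}.

\section{The algebras and their grading}\label{S:kn}

\subsection{Geometric set-up}
Let $M$ be a compact connected Riemann surface. Let $I=\{P_1,\dots,P_K\}$ and
$O=\{Q_1,\dots,Q_{N-K}\}$ be disjoint non-empty sets of points, and put
$A=I\cup O$ and $X=M\setminus A$. For $\la\in\Z$ let $\F^\la$ be the space of
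meromorphic forms $a(z)\,dz^\la$ on $M$ which are holomorphic on $X$. A form
and its local coefficient are denoted by the same letter. We write $\A=\F^0$
and $\La=\F^{-1}$. Weights add under multiplication of forms, and $e\in\La$
acts on $a\in\F^\la$ by
\begin{equation}\label{E:lie}
e.a=(ea'+\la e'a)\,dz^\la .
\end{equation}
Thus $e.g=e\,dg$ for $g\in\A$, and $e.f=[e,f]$ for $f\in\La$. The Lie algebra
$\Do$ is the semi-direct sum $\A\oplus\La$, with $\A$ abelian and
$[e,g]=e.g$. From $[ge,f]=g[e,f]-g'ef$ and $[e,gf]=g[e,f]+g'ef$ we get
\begin{equation}\label{E:tp}
2g[e,f]=[ge,f]+[e,gf],\qquad g\in\A,\quad e,f\in\La .
\end{equation}

Since a pole of any order is allowed at $Q_1$, the Riemann-Roch theorem gives
the following fact, which we call \emph{interpolation}: finitely many Taylor
coefficients of an element of $\F^\la$ can be prescribed arbitrarily at
finitely many points of $X$.

Let $C_S$ be the separating cycle, which we represent by small positively
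oriented circles around the $P_i$. The Krichever-Novikov pairing of
$a\in\F^\la$ and $b\in\F^{1-\la}$ is
\begin{equation}\label{E:pair}
\kn{a}{b}=\cins ab=\sum_{P\in I}\res_P(ab)=-\sum_{Q\in O}\res_Q(ab).
\end{equation}
A derivative has no residue, so we may integrate by parts. In particular
\begin{equation}\label{E:parts}
\kn{dg}{h}=-\kn{g}{dh}\quad (g,h\in\A),\qquad \kn{e.a}{b}=-\kn{a}{e.b}.
\end{equation}

\subsection{The homogeneous elements}
The grading is defined by the Krichever-Novikov bases
$\{f^\la_{n,p}\mid n\in\Z,\ 1\le p\le K\}$ of the spaces $\F^\la$, which are
constructed in \cite{S1,S2}; see also \cite{S4}. The element $f^\la_{n,p}$ has
degree $n$, and we write $A_{n,p}=f^0_{n,p}$ and $e_{n,p}=f^{-1}_{n,p}$. We
need three properties which are part of this construction.
\begin{enumerate}
\item[(B1)] $\kn{f^\la_{n,p}}{f^{1-\la}_{m,r}}=\delta_{-n}^m\delta_p^r$. In
particular the pairing is non-degenerate.
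\item[(B2)] In a fixed coordinate $z_i$ centred at $P_i$ one has
$f^\la_{n,p}=z_i^{n-\la}\bigl(\delta_i^p+O(z_i)\bigr)\,dz_i^\la$.
\item[(B3)] There are constants $\kappa_j>0$, independent of $\la$, and
$c_\la$ such that $\ord_{Q_j}f^\la_{n,p}\ge-\kappa_jn-c_\la$ for all $n,p,j$.
\end{enumerate}
For example, $\kappa_1=K$ if $O$ is a single point. The proof that every local
cocycle is geometric uses (B1) alone. Properties (B2) and (B3) serve for the
converse and for explicit values.

\section{Cocycles}\label{S:cocycles}

\subsection{The three types}
A \emph{cocycle} of a Lie algebra is an antisymmetric bilinear form $\ga$ with
$\ga([x,y],w)+\ga([y,w],x)+\ga([w,x],y)=0$. It is a \emph{coboundary} if
$\ga(x,y)=\phi([x,y])$ for some linear form $\phi$, on which no condition is
imposed.

\begin{definition}
The \emph{level} of a pair of homogeneous elements is the sum of their
degrees. A bilinear form is \emph{local} if it vanishes at all but finitely
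many levels. It is \emph{bounded from above by zero} if it vanishes at all
positive levels. The space of cohomology classes which contain a local cocycle
is denoted by $\Ho^2_{loc}$.
\end{definition}

Every antisymmetric form on $\A$ is a cocycle, and only zero is a coboundary.
Such a form is called \emph{multiplicative}, respectively
\emph{$\La$-invariant}, if for all $f,g,h\in\A$ and $e\in\La$
\begin{equation}\label{E:mi}
\ga(fg,h)+\ga(gh,f)+\ga(hf,g)=0,\qquad\text{respectively}\qquad
\ga(e.g,h)=\ga(e.h,g).
\end{equation}

For $\la\in\{1,2\}$ consider the following condition on a bilinear form $\ga$
on $\La\times\F^{1-\la}$:
\begin{equation}\label{E:coc}
\ga([e,f],b)=\ga(e,f.b)-\ga(f,e.b),\qquad e,f\in\La,\quad b\in\F^{1-\la}.
\end{equation}
For $\la=2$ and antisymmetric $\ga$ this is the cocycle condition of $\La$.
For $\la=1$ a solution is called a \emph{mixing cocycle}. If $\ga$ has the
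form $\ga(e,b)=\kn{\Phi e}{b}$ with a linear map $\Phi:\La\to\F^\la$, then by
\eqref{E:parts} and non-degeneracy, \eqref{E:coc} holds if and only if $\Phi$
is a \emph{derivation}:
\begin{equation}\label{E:der}
\Phi[e,f]=e.\Phi f-f.\Phi e .
\end{equation}

An antisymmetric form on $\Do$ is given by its restrictions to $\A\times\A$,
$\La\times\A$ and $\La\times\La$. The cocycle condition for triples containing
one, two and three vector fields says that these restrictions are,
respectively, $\La$-invariant, a mixing cocycle and a cocycle of $\La$. For
three functions it is empty. Thus a cocycle of $\Do$ is uniquely a sum of
cocycles of these three types, each extended antisymmetrically and by zero. It
is local if and only if its three components are. The components of the
coboundary of $\phi$ are $0$, $\phi(e.g)$ and $\phi([e,f])$, and each of them
is again a coboundary.

For $V\in\F^1$ and $W\in\F^2$, that is, for finite sums of basis elements, we
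have the coboundaries
\[
E_V(e,g)=\kn{V}{e.g},\qquad D_W(e,f)=\kn{W}{[e,f]} .
\]

\subsection{The geometric cocycles}
For a change of coordinate $\tilde z=\varphi(z)$ put $S_1=\varphi''/\varphi'$
and $S_2=S_1'-\frac12S_1^2$. A \emph{connection of weight} $\la\in\{1,2\}$ is
a system $\Gamma$ of local meromorphic functions on $M$ with
$\tilde\Gamma\,(\varphi')^\la=\Gamma+S_\la$. We always require it to be
holomorphic on $X$. For $\la=1$ it is an affine connection $T$, and for
$\la=2$ a projective connection $R$. As in \cite{S3}, fix a holomorphic
$R^{(0)}$, and a $T^{(0)}$ whose only possible pole is at $Q_1$; for their
existence see \cite{Gu,S4}.

For a vector field we have $\tilde e=\varphi'e$, and the chain rule gives
\[
(\varphi')^\la\,\frac{d^{\la+1}\tilde e}{d\tilde z^{\la+1}}
=e^{(\la+1)}+\la S_\la e'+S_\la'e .
\]
As \eqref{E:lie} does not depend on the coordinate, it follows that
\begin{equation}\label{E:Delta}
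\Delta_\Gamma e=\bigl(e^{(\la+1)}-\la\Gamma e'-\Gamma'e\bigr)\,dz^\la
\end{equation}
is a well-defined map $\La\to\F^\la$. The \emph{separating cocycles} are
\begin{align}
\ga_S^{(f)}(g,h)&=\cins g\,dh=-\kn{dg}{h},\label{E:gf}\\
\ga_{S,T}^{(m)}(e,g)&=\cins(eg''+Teg')\,dz=\kn{\Delta_Te}{g},\label{E:gm}\\
\ga_{S,R}^{(v)}(e,f)&=\frac1{24\pi\mathrm{i}}\int_{C_S}
\Bigl(\tfrac12(e'''f-ef''')-R(e'f-ef')\Bigr)dz
=\tfrac1{12}\kn{\Delta_Re}{f}.\label{E:gv}
\end{align}
In each line the last equality is an integration by parts. The integral
formulas show that
\begin{equation}\label{E:change}
\ga^{(m)}_{S,T+V}=\ga^{(m)}_{S,T}+E_V,\qquad
\ga^{(v)}_{S,R+W}=\ga^{(v)}_{S,R}+\tfrac1{12}D_W .
\end{equation}

\begin{proposition}\label{P:geom}
(a) The forms \eqref{E:gf}--\eqref{E:gv} are cocycles of their respective
types, and $\ga_S^{(f)}$ is both multiplicative and $\La$-invariant.

(b) They are local, and so are $E_V$ and $D_W$.

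(c) None of the three is a coboundary.
\end{proposition}

\begin{proof}
(a) The antisymmetry of \eqref{E:gf} and \eqref{E:gv} is clear. The form
$\ga_S^{(f)}$ is multiplicative because $d(fgh)$ has no residues. It is
$\La$-invariant because $\ga_S^{(f)}(e.g,h)=\kn{e}{dg\,dh}$ is symmetric in $g$
and $h$. For $\la=1,2$ differentiation gives
\[
(ef'-fe')^{(\la+1)}=\bigl(ef^{(\la+2)}+\la e'f^{(\la+1)}\bigr)
-\bigl(fe^{(\la+2)}+\la f'e^{(\la+1)}\bigr).
\]
So in a chart $e\mapsto e^{(\la+1)}dz^\la$ satisfies \eqref{E:der}. The same
is true of $e\mapsto e.(\Gamma\,dz^\la)$, and hence of their difference
$\Delta_\Gamma$.

(b) All five forms can be written as $\kn{\Phi a}{b}$ with a differential
operator $\Phi$ whose coefficients are meromorphic. Such an operator lowers
the orders at the points of $A$ by a bounded amount. By (B2) and (B3), at
level $l$ the differential $(\Phi a)\,b$ has order at least $l-C$ at $P_i$ and
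at least $-\kappa_jl-C$ at $Q_j$, with a constant $C$. For large $|l|$ it is
therefore holomorphic on $I$ or on $O$, and \eqref{E:pair} vanishes.

(c) Fix a non-constant $g\in\A$. As $dg\neq0$, the cocycle $\ga_S^{(f)}$ is
not zero. Next, $[ge,gf]=g^2[e,f]$. Together with the chain rule and
\eqref{E:tp}, this gives
\[
e.(g^2)-2(ge).g=0,\qquad [g^2e,f]-2[ge,gf]+[e,g^2f]=0 .
\]
For coboundaries the left hand sides below would therefore vanish. However,
\eqref{E:gm} and \eqref{E:gv} yield
\begin{gather*}
\ga^{(m)}_{S,T}(e,g^2)-2\ga^{(m)}_{S,T}(ge,g)=2\kn{e}{(dg)^2},\\
\ga^{(v)}_{S,R}(g^2e,f)-2\ga^{(v)}_{S,R}(ge,gf)+\ga^{(v)}_{S,R}(e,g^2f)
=\tfrac12\kn{dg\,d(e.g)}{f}.
\end{gather*}
For the second line we used $(g^2e)'''-2g(ge)'''+g^2e'''=6g'(g'e)'$; the terms
with $R$ cancel. By non-degeneracy the first right hand side is non-zero for
some $e$. In the second take $e\ne0$ with a zero in $X$. Then $e.g$ is not
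constant, and the value is non-zero for some $f$.
\end{proof}

\section{The classification of local cocycles}\label{S:results}

The following theorems are due to Schlichenmaier
\cite[Theorems 4.3--4.6 and 4.8]{S3}.

\begin{theorem}\label{T:function}
(a) Let $\ga$ be a multiplicative or an $\La$-invariant cocycle of $\A$. Then
$\ga$ is local if and only if $\ga=\alpha\ga_S^{(f)}$ for some $\alpha\in\C$.

(b) In this case $\ga$ is bounded from above by zero, and
$\ga(A_{-n,r},A_{n,s})=\alpha n\,\delta_r^s$. In particular
$\alpha=\ga(A_{-1,r},A_{1,r})$ for every $r$.

(c) For local cocycles the two conditions \eqref{E:mi} are equivalent, and the
space $\Ho^2_{loc,*}(\A,\C)$ of local cocycles satisfying them has dimension
one.
\end{theorem}

\begin{theorem}\label{T:vector}
(a) A cocycle $\ga$ of $\La$ is local if and only if
$\ga=\alpha\ga^{(v)}_{S,R^{(0)}}+D_W$ with $\alpha\in\C$ and $W\in\F^2$.

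(b) If $\alpha\ne0$, then $\ga=\alpha\ga^{(v)}_{S,R}$ for a projective
connection $R$ holomorphic outside $A$.

(c) If $\ga$ is local and bounded from above by zero, then
\[
\ga(e_{n,r},e_{-n,s})=\Bigl(\frac{n^3-n}{12}\,\alpha+nb_r\Bigr)\delta_r^s,
\]
where $b_r=\ga(e_{1,r},e_{-1,r})$ and $\alpha=2\ga(e_{2,r},e_{-2,r})-4b_r$ for
every $r$.

(d) $\dim\Ho^2_{loc}(\La,\C)=1$.
\end{theorem}

\begin{theorem}\label{T:mix}
(a) A mixing cocycle $\ga$ is local if and only if
$\ga=\alpha\ga^{(m)}_{S,T^{(0)}}+E_V$ with $\alpha\in\C$ and $V\in\F^1$.

(b) If $\alpha\ne0$, then $\ga=\alpha\ga^{(m)}_{S,T}$ for an affine connection
$T$ holomorphic outside $A$.

(c) If $\ga$ is local and bounded from above by zero, then
\[
\ga(e_{-n,r},A_{n,s})=\bigl(n(n-1)\alpha+nb_r\bigr)\delta_r^s,
\]
where $b_r=\ga(e_{-1,r},A_{1,r})$ and
$\alpha=\frac12\bigl(\ga(e_{1,r},A_{-1,r})+b_r\bigr)$ for every $r$.

(d) The local classes of mixing type form a space of dimension one.
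\end{theorem}

\begin{theorem}\label{T:diffop}
(a) A cocycle $\ga$ of $\Do$ is local if and only if
\[
\ga=\alpha_1\ga_S^{(f)}+\alpha_2\ga^{(m)}_{S,T^{(0)}}
+\alpha_3\ga^{(v)}_{S,R^{(0)}}+E_V+D_W
\]
with $\alpha_i\in\C$, $V\in\F^1$ and $W\in\F^2$. If $\alpha_2\neq0$,
respectively $\alpha_3\ne0$, then $E_V$, respectively $D_W$, can be absorbed
by changing the connection.

(b) The classes of the three separating cocycles are a basis of
$\Ho^2_{loc}(\Do,\C)$.
\end{theorem}

\section{The proofs}\label{S:proofs}

The ``if'' statements are contained in Proposition~\ref{P:geom}. We turn to
their converses.

\subsection{From local cocycles to operators}

\begin{lemma}\label{L:dual}
For every local bilinear form $\ga$ on $\F^\mu\times\F^{1-\la}$ there is a
linear map $\Phi:\F^\mu\to\F^\la$ with $\ga(a,b)=\kn{\Phi a}{b}$.
\end{lemma}

\begin{proof}
Put $\Phi a=\sum_{m,r}\ga(a,f^{1-\la}_{m,r})\,f^\la_{-m,r}$. The sum is finite
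by locality, and (B1) gives the claim.
\end{proof}

\subsection{The function algebra}

\begin{proof}[Proof of Theorem~\ref{T:function}(a),(c)]
Write the local cocycle as $\ga(g,h)=\kn{\Phi g}{h}$ with $\Phi:\A\to\F^1$. We
claim that
\begin{equation}\label{E:prop}
\Phi g\cdot dh=\Phi h\cdot dg,\qquad g,h\in\A .
\end{equation}
If $\ga$ is $\La$-invariant, then $\ga(g,e.h)=\ga(h,e.g)$. This says that the
two sides of \eqref{E:prop} have the same pairing with every $e\in\La$, so
they are equal.

If $\ga$ is multiplicative, then $\Phi(gh)=g\,\Phi h+h\,\Phi g$. Any two
meromorphic functions on $M$ are algebraically dependent. Let $F$ be a
non-zero polynomial of least degree with $F(g,h)=0$, and let $F_1,F_2$ be its
partial derivatives evaluated at $(g,h)$. By minimality they are not both
zero. Since $F_1\Phi g+F_2\Phi h=0$ and $F_1dg+F_2dh=0$, we again get
\eqref{E:prop}.

By \eqref{E:prop} there is a meromorphic function $u$ with $\Phi g=u\,dg$ for
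all $g$. It lies in $\A$, because $dg$ can be chosen non-zero at any given
point of $X$. Antisymmetry now gives
\[
0=\ga(g,1)+\ga(1,g)=\kn{u}{dg}=-\kn{du}{g}\qquad\text{for all } g\in\A .
\]
So $u$ is constant and $\ga=-u\,\ga_S^{(f)}$. This proves (a), and (c) follows
with Proposition~\ref{P:geom}.
\end{proof}

\subsection{Vector field cocycles and mixing cocycles}
In this subsection $\la\in\{1,2\}$, and $\Phi:\La\to\F^\la$ is any derivation.

\begin{lemma}\label{L:jet}
If $x\in X$ and $v\in\La$ with $\ord_xv\ge4$, then $\Phi v$ vanishes at $x$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the $\A$-module of all $e\in\La$ with $\ord_xe\ge2$. For
$e\in\mathcal N$ every Lie derivative $e.a$ vanishes at $x$. Hence by
\eqref{E:der} the form $\Phi[e,f]$ vanishes at $x$ for $e,f\in\mathcal N$. By
\eqref{E:tp} so does $\Phi(g[e,f])$ for every $g\in\A$. It is thus enough to
write $v=g_0w_0+g_1w_1$, where $g_i\in\A$ and each $w_i$ is a bracket of two
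elements of $\mathcal N$.

All the following choices are possible by interpolation. Let $w_0$ be the
bracket of two fields of orders $2$ and $3$ at $x$, so that $\ord_xw_0=4$. Let
$Y$ be the finite set of the other zeros of $w_0$ in $X$. Let $w_1$ be the
bracket of two elements of $\mathcal N$ having orders $0$ and $1$ at each
point of $Y$, so that $w_1$ has no zero in $Y$. Choose $g_1\in\A$ with
$\ord_xg_1\ge4$ and $\ord_y(g_1-v/w_1)\ge\ord_yw_0$ for all $y\in Y$. Then
$g_0=(v-g_1w_1)/w_0$ has no pole in $X$.
\end{proof}

\begin{proposition}\label{P:der}
Let $\Gamma$ be a connection of weight $\la$. There are $c\in\C$ and
$W\in\F^\la$ such that $\Phi e=c\,\Delta_\Gamma e-e.W$ for all $e\in\La$.
\end{proposition}

\begin{proof}
Take a coordinate disc $U\subset X$ with centre $z=0$, and
$v_0,\dots,v_3\in\La$ with $v_k=z^k+O(z^4)$. After shrinking $U$, their
Wronskian has no zero in $U$. So there are holomorphic functions
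$a_0,\dots,a_3$ on $U$ such that
\begin{equation}\label{E:op}
\Phi e=a_3e'''+a_2e''+a_1e'+a_0e\qquad\text{on } U
\end{equation}
for $e=v_0,\dots,v_3$. At each point of $U$, any $e\in\La$ differs from a
$\C$-linear combination of the $v_k$ by a field of order at least $4$. By
Lemma~\ref{L:jet}, \eqref{E:op} therefore holds for all $e\in\La$.

Use \eqref{E:op} to define $\Phi$ on all holomorphic vector fields on $U$. At
a given point, \eqref{E:der} involves only finitely many Taylor coefficients
of $e$ and $f$. By interpolation it remains valid for these fields. For
$e=\frac d{dz}$ it reads
\[
a_3'f'''+a_2'f''+a_1'f'+a_0'f=\la a_0f'+a_0'f .
\]
Thus $a_2$ and $a_3$ are constant, and $a_1'=\la a_0$. For $e=z\frac d{dz}$
and $f=z^j\frac d{dz}$ with $j=2,3$, evaluation at $z=0$ gives
$(j-1)a_j=\la a_j$. So of $a_2$ and $a_3$ only $c:=a_{\la+1}$ can be non-zero.

Put $\Psi=c\,\Delta_\Gamma-\Phi:\La\to\F^\la$ and
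$W=-(c\,\Gamma+a_1/\la)\,dz^\la$ on $U$. Comparing \eqref{E:Delta} with
\eqref{E:op}, we find on $U$
\begin{equation}\label{E:W}
\Psi e=e.W,\qquad\text{and hence}\qquad \Psi(ge)-g\,\Psi e=\la\,(e.g)\,W
\end{equation}
for all $e\in\La$ and $g\in\A$. The second equation, for one pair with
$e.g\ne0$, extends $W$ to a meromorphic form on $M$. By the identity theorem
both equations then hold on all of $M$. Finally, $e.g$ can be chosen non-zero
at any given point of $X$, so $W$ has no pole in $X$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:vector} and \ref{T:mix}, parts (a), (b), (d)]
Let $\ga$ be a local solution of \eqref{E:coc}. The map $\Phi$ of
Lemma~\ref{L:dual} is a derivation. By Proposition~\ref{P:der} and
\eqref{E:parts},
\begin{equation}\label{E:result}
\ga(e,b)=c\,\kn{\Delta_\Gamma e}{b}+\kn{W}{e.b},\qquad W\in\F^\la .
\end{equation}
For $\la=2$ and $\Gamma=R^{(0)}$ this is Theorem~\ref{T:vector}(a), with
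$\alpha=12c$. For $\la=1$ and $\Gamma=T^{(0)}$ it is Theorem~\ref{T:mix}(a),
with $\alpha=c$ and $V=W$. For (b) take $R=R^{(0)}+12W/\alpha$, respectively
$T=T^{(0)}+V/\alpha$, and use \eqref{E:change}. Part (d) follows from (a) and
Proposition~\ref{P:geom}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diffop}]
Apply the results just proved to the three components of $\ga$. The three
classes are independent by Proposition~\ref{P:geom}(c), since each component
of a coboundary is a coboundary.
\end{proof}

\subsection{The values at level zero}
It remains to read off the explicit formulas from (B2). We write $z=z_i$ near
$P_i$, and $\epsilon=\delta_i^r\delta_i^s$.

\begin{proof}[Proof of Theorems~\ref{T:function}(b), \ref{T:vector}(c) and \ref{T:mix}(c)]
The first statement follows from
$A_{n,r}\,dA_{m,s}=z^{n+m-1}(m\epsilon+O(z))\,dz$. For the other two let
$e=e_{n,r}$ and $b=f^{1-\la}_{m,s}$, and let $\Gamma$ be the reference
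connection. It is holomorphic at $P_i$, so
\begin{align*}
(\Delta_\Gamma e)\,b&=z^{n+m-1}
\bigl((n+1)n\cdots(n+1-\la)\,\epsilon+O(z)\bigr)\,dz,\\
e.b&=z^{n+m+\la-1}\bigl((m+n-\la n)\,\epsilon+O(z)\bigr)\,dz^{1-\la}.
\end{align*}
In particular the first term of \eqref{E:result} vanishes at positive levels.
Let $k\ge0$ be the least integer for which
$W=z^{-k-\la}(\beta_i+O(z))\,dz^\la$ at every $P_i$, with constants $\beta_i$.
If $k>0$, then some $\beta_r$ is non-zero, and
$\ga(e_{0,r},f^{1-\la}_{k,r})=k\beta_r\ne0$. This is impossible when $\ga$ is
bounded from above by zero. Hence $k=0$, and
\[
\ga(e_{n,r},f^{1-\la}_{-n,s})=
\bigl(c\,(n+1)n\cdots(n+1-\la)-\la n\beta_r\bigr)\,\delta_r^s .
\]
For $\la=2$ this is the required formula, with $b_r=-2\beta_r$. For $\la=1$
replace $n$ by $-n$ and put $b_r=\beta_r$. The expressions for $\alpha$ and
$b_r$ follow by inserting $n=1,2$, respectively $n=\pm1$.
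\end{proof}

\begin{remark}
In parts (a), locality was used only to make the sum in Lemma~\ref{L:dual}
finite. So the proof gives somewhat more. Suppose that $\ga$ is a cocycle of
one of the types considered, and that for each fixed $a$ the form
$\ga(a,\cdot)$ vanishes on all but finitely many basis elements, with no
uniformity in $a$. Then $\ga$ is already local.
\end{remark}

\end{document}
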